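\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}

\begin{document}

\title{Lie's quasilinearization problem for smooth\\ parabolic Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lie's problem of reducing a Monge--Amp\`ere equation to a quasilinear one by a contact transformation is settled for parabolic equations (PMAs) with smooth coefficients. The reduction was known for real analytic PMAs and for the nongeneric classes. We prove that every smooth PMA can be reduced near every point by a transformation of any prescribed finite smoothness. The transformation can be taken $C^\infty$ near every point where the characteristic distribution is \emph{nonintegrable} or, more generally, of \emph{finite type}. This gives a smooth normal form for all generic PMAs. Without a hypothesis of this kind the $C^\infty$ statement is false: we construct a smooth PMA which has no smooth solution, not even a multivalued one, through a given point. The set where a smooth reduction fails is always closed and nowhere dense, and it may contain any prescribed closed nowhere dense set.
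\end{abstract}

\noindent\emph{Keywords}: Monge--Amp\`ere equations, parabolic equations, contact transformations, complete integrals, local solvability.

\section{Introduction}

The contact geometry of Monge--Amp\`ere equations
\begin{equation}\label{MA}
N(u_{xx}u_{yy}-u_{xy}^2)+Au_{xx}+Bu_{xy}+Cu_{yy}+D=0,
\end{equation}
whose coefficients depend on $x,y,u,u_x,u_y$, goes back to S.~Lie. He knew that contact transformations preserve this class, and in the 1870s he asked how far they can simplify one of its members. The most basic expectation, often called Lie's conjecture, is that locally the term $N$ can always be removed, so that the equation becomes \emph{quasilinear}. Modern accounts of Lie's problems are given in \cite{KLR,LRC,Tu}.

To remove $N$ one has to foliate the space of $1$-jets by solutions, that is, to find a \emph{complete integral}. For elliptic and hyperbolic equations the standard local existence theory does this. For parabolic equations (PMAs), Bryant and Griffiths \cite{BG} used the Cartan--K\"ahler theorem to obtain the normal form
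\begin{equation}\label{NF}
u_{xx}+2b\,u_{xy}+b^2u_{yy}=g,\qquad b,g\ \text{functions of }x,y,u,u_x,u_y,
\end{equation}
when the coefficients are real analytic. Catalano Ferraioli and Vinogradov \cite{CV} studied smooth PMAs as Lagrangian distributions on contact $5$-manifolds. They divided them into an integrable, two special and a generic class, and constructed differential invariants for the last one. Smooth quasilinear normal forms are known for the three nongeneric classes (see \cite[Theorem 1.2]{AMP} and the references there). Alonso-Blanco, Manno and Pugliese \cite{AMP} showed that a smooth PMA has the form (\ref{NF}) in some chart if and only if it has a complete integral, and they proved the existence of the latter in the analytic case. To our knowledge, the smooth problem has remained open both for generic PMAs and at the points where a PMA changes its class.

In this article we solve it. The answer has three parts.
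\begin{enumerate}
\item[(1)] For each finite $k$, every smooth PMA is brought to the form (\ref{NF}) near every point by a contact transformation of class $C^k$ (Theorem \ref{finite}).
\item[(2)] Near a point of finite type the transformation can be chosen of class $C^\infty$ (Theorem \ref{smooth}). All points of a nonintegrable PMA, in particular of a generic one, are of finite type. The jets that are not of finite type form a set of infinite codimension.
\item[(3)] Lie's conjecture for PMAs is false in the class $C^\infty$. There is a smooth PMA with no smooth solution through a given point, and it is not contact equivalent to any quasilinear equation near that point (Theorem \ref{counter}). Points without a smooth reduction form a closed nowhere dense set, which may contain any given set of this kind (Theorem \ref{exceptional}).
\end{enumerate}

The link between geometry and analysis is the following. The linearization of a PMA along a solution has the form $X^2+a\p_y+\cdots$, where $X$ is the characteristic field. The coefficient $a$ is a component of the curvature of the characteristic distribution. Estimates of finite order hold whatever $a$ is. If $a$ has only zeros of finite order along characteristics, then a compactness estimate gives all orders on one domain. If $a$ vanishes on a segment of a characteristic, smoothness can be lost, and the counterexample is built so that no solution can avoid this loss.

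Several of our tools are adapted from earlier work. Elliptic regularization and the use of compactness estimates are due to Kohn and Nirenberg \cite{KN1,KN2}. The first step of Lemma \ref{compact} follows Kohn's proof \cite{Ko} of H\"ormander's theorem \cite{Ho}. Results parallel to (1) and (2) for degenerate elliptic Monge--Amp\`ere equations were obtained by Lin \cite{Lin} and by Hong and Zuily \cite{HZ}; see also Xu \cite{Xu} for nonlinear hypoellipticity. Loss of smoothness caused by a degenerate segment is familiar from Christ's work on worm domains, see \cite{Ch}. The idea of forcing second derivatives of a solution to vanish on the sides of small squares accumulating at a point comes from Nadirashvili and Yuan \cite{NY} and Khuri \cite{Kh}. Their nonsolvability examples, like the recent one in \cite{OA}, concern equations which are not parabolic.

The paper is organized as follows. Section 2 recalls the description of PMAs by Lagrangian distributions and the role of complete integrals. Points of finite type are introduced in section 3. Complete integrals of finite smoothness are constructed in section 4, and their smoothness at points of finite type is proved in section 5. The counterexample occupies section 6. Examples and some remarks are collected in sections 7 and 8.

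We use the following notations and conventions:
\begin{itemize}
\item ``smooth'' means $C^\infty$, and objects are smooth unless another class is indicated;
\item as in \cite{CV}, $\xi^r(\omega)$ is the $r$-th Lie derivative of a form $\omega$ along a vector field $\xi$, and $\langle X_1,X_2\rangle$ is the distribution spanned by $X_1,X_2$;
\item $j^1u=(x,y,u,u_x,u_y)$, and $D^2u$ is the Hessian of $u$;
\item on the torus $\T^2=(\R/2\pi\mathbb Z)^2$ we write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2$, and $\|\cdot\|_r$ for the norm of the Sobolev space $H^r$; recall that $H^{r}\subset C^{r-2}$;
\item a function is \emph{flat} at a point if its Taylor series there is zero.
\end{itemize}

\section{Preliminaries: Lagrangian distributions and complete integrals}

Let $(\cM,\cC)$ be a $5$-dimensional contact manifold. A \emph{contact chart} of class $C^k$ is a system of $C^k$ coordinates $z=(x,y,u,p,q)$ in which $\cC$ is the kernel of
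\[
U=du-p\,dx-q\,dy .
\]
A PMA is a triple $\cE=(\cM,\cC,\cD)$, where $\cD\subset\cC$ is a Lagrangian distribution. Its \emph{solutions} are the Legendrian surfaces $S$ such that $T_\theta S\cap\cD(\theta)\ne0$ for all $\theta\in S$. For the graph of $j^1u$ in a contact chart this condition is an equation (\ref{MA}) with $B^2-4AC+4ND=0$, and all parabolic equations (\ref{MA}) arise in this way \cite[Theorem 1]{CV}. The coefficient $N$ vanishes exactly where $\cD$ meets the vertical distribution $\langle\p_p,\p_q\rangle$. Thus $\cE$ is quasilinear in a chart if and only if the fibers $(x,y,u)=\mathrm{const}$ are solutions.

\begin{definition}
A point $\theta$ is \emph{reducible} if $\cE$ is quasilinear in some smooth contact chart around $\theta$. The remaining points form the \emph{exceptional set} of $\cE$.
\end{definition}

The exceptional set is closed. Through each reducible point there passes a smooth solution, namely a fiber.

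A smooth contact chart is \emph{adapted} to $\theta$ if $\theta$ is its origin and $\cD(\theta)=\langle\p_x,\p_y\rangle$. Linear symplectic maps of $\R^4$ lift to contact transformations. Hence adapted charts exist, and any given line in $\cD(\theta)$ can be made equal to $\langle\p_x\rangle$. In an adapted chart $\cD=\langle X_1,X_2\rangle$, where
\begin{equation}\label{X12}
X_1=\p_x+p\p_u+B_{11}\p_p+B_{12}\p_q,\qquad X_2=\p_y+q\p_u+B_{12}\p_p+B_{22}\p_q .
\end{equation}
From now on $B=(B_{ij}(z))$ denotes this symmetric matrix; $B(0)=0$. Conversely, every symmetric matrix defines a PMA by (\ref{X12}). For graphs the equation reads
\begin{equation}\label{det}
\det W=0,\qquad W=D^2u-B(j^1u).
\end{equation}

The next lemma is classical, cf.\ \cite{AMP,BG}. We include the proof to keep track of smoothness.

\begin{lemma}\label{CI}
Let $4\le k\le\infty$, and let $u_c(x,y)$, $c=(c_0,c_1,c_2)$, be a family of solutions of (\ref{det}) with $W\neq0$, of class $C^k$ in $(x,y,c)$. Suppose that $(x,y,c)\mapsto j^1u_c(x,y)$ is a diffeomorphism onto a neighborhood of $\theta$. Then near $\theta$ there is a contact chart of class $C^{k-1}$ in which $\cE$ has the form (\ref{NF}) with $b,g\in C^{k-2}$.
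\end{lemma}

\begin{proof}
In the coordinates $(x,y,c)$ we have $U=\sum_i(\p u_c/\p c_i)\,dc_i$. One of the coefficients is nonzero at $\theta$, say the first. Dividing by it we get $dc_0-\tilde p\,dc_1-\tilde q\,dc_2$ with $\tilde p,\tilde q\in C^{k-1}$. Since $U\wedge dU\wedge dU\ne0$, the functions $(c_1,c_2,c_0,\tilde p,\tilde q)$ form a contact chart. Rename them $(x,y,u,p,q)$.

The fibers of the new chart are the graphs of $j^1u_c$. Since $W$ has rank one, $\cD$ meets the vertical distribution in a line. After a possible exchange of $x$ and $y$, this line is spanned by $\p_q-b\p_p$. As $\cD$ is Lagrangian,
\[
\cD=\langle\,\p_x+b\p_y+(p+bq)\p_u+g\p_p,\ \p_q-b\p_p\,\rangle
\]
for some $g$, and $b,g\in C^{k-2}$. The tangent plane of the graph of $j^1u$ meets $\cD$ if and only if $u_{xx}+bu_{xy}=g-b\tau$ and $u_{xy}+bu_{yy}=\tau$ for some $\tau$. This is (\ref{NF}).
\end{proof}

\section{Points of finite type}

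For the fields (\ref{X12}) we have
\[
[X_1,X_2]=M_1\p_p+M_2\p_q,\quad M_1=X_1B_{12}-X_2B_{11},\quad M_2=X_1B_{22}-X_2B_{12}.
\]
We call $\cD$ \emph{nonintegrable at} $\theta$ if $(M_1,M_2)(\theta)\ne0$. The nonintegrable PMAs of \cite{CV}, generic and special, are nonintegrable at every point. Introduce an additional variable $\lambda$ and put
\begin{gather*}
m=M_1+\lambda M_2,\qquad \beta=B_{11}+2\lambda B_{12}+\lambda^2B_{22},\qquad \varphi=\lambda\beta_p-\beta_q,\\
V=X_1+\lambda X_2+\varphi\,\p_\lambda .
\end{gather*}
So $m$ and $\varphi$ are functions of $(z,\lambda)$, and $V$ is a vector field in these variables. Put also
\[
\omega_1=dp-B_{11}dx-B_{12}dy,\qquad \omega_2=dq-B_{12}dx-B_{22}dy .
\]

\begin{lemma}\label{second}
Let $\xi=X_1+\lambda X_2$, where $\lambda$ is a $C^2$ function of $z$. Then $\xi(U)=\omega_1+\lambda\omega_2$, and
\[
\xi^2(U)\equiv-m\,(dy-\lambda\,dx)+(\xi(\lambda)-\varphi)\,\omega_2\pmod{U,\ \xi(U)}.
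\]
\end{lemma}

\begin{proof}
The coframe $dx,dy,\omega_1,\omega_2,U$ is dual to $X_1,X_2,\p_p,\p_q,\p_u$, and $dU=dx\wedge\omega_1+dy\wedge\omega_2$. This gives the first formula, and then $\xi^2(U)=\xi(\lambda)\omega_2+i_\xi(d\omega_1+\lambda\,d\omega_2)$. We have
\[
d\omega_i(X_1,X_2)=-M_i,\qquad d\omega_i(X_j,\p_p)=\p_pB_{ij},\qquad d\omega_i(X_j,\p_q)=\p_qB_{ij}.
\]
Hence, modulo $U$, the last term equals $-m(dy-\lambda dx)+\beta_p\omega_1+\beta_q\omega_2$. Finally, $\omega_1\equiv-\lambda\omega_2$ modulo $\xi(U)$.
\end{proof}

The fields $\xi\in\cC$ with $U\wedge\xi(U)\wedge\xi^2(U)=0$ are those of type $1$ in \cite{CV}. The following condition says that in some direction this identity cannot hold even formally along a curve.

\begin{definition}
A line $P\subset\cD(\theta)$ is of \emph{finite type} if, for every field $\xi\in\cD$ such that $\xi|_\theta$ spans $P$, the form $U\wedge\xi(U)\wedge\xi^2(U)$, evaluated along the trajectory of $\xi$ through $\theta$, is not flat at $\theta$. The point $\theta$ is of \emph{finite type} if $\cD(\theta)$ contains such a line.
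\end{definition}

Multiplying $U$ or $\xi$ by a function multiplies this $3$-form by the cube of that function. So the definition is contact invariant.

\begin{lemma}\label{criterion}
The line spanned by $X_1+\lambda_0X_2$ at $\theta$ is of finite type if and only if $(V^nm)(\theta,\lambda_0)\ne0$ for some $n\ge0$. In particular, $\theta$ is of finite type if $\cD$ is nonintegrable at $\theta$.
\end{lemma}

\begin{proof}
It suffices to consider $\xi=X_1+\lambda X_2$ with $\lambda(\theta)=\lambda_0$. By Lemma \ref{second}, the $3$-form is flat along the trajectory if and only if $m$ and $\xi(\lambda)-\varphi$ are. In that case the lift $(z,\lambda)$ of the trajectory has velocity $V$ up to a flat term, so all $V^nm$ vanish at $(\theta,\lambda_0)$.

Conversely, suppose they all vanish. Let $(z(x),\lambda(x))$ be the trajectory of $V$ through $(\theta,\lambda_0)$, parametrized by the coordinate $x$, and take $\xi=X_1+\lambda(x)X_2$. Along $z(x)$ the function $m$ is flat and $\xi(\lambda)=\varphi$.
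\end{proof}

\begin{corollary}\label{generic}
The jets of $B$ which are not of finite type form a set of infinite codimension. For a residual set of smooth matrices $B$ on a domain of $\R^5$, all points are of finite type.
\end{corollary}

\begin{proof}
The expression $(V^nm)(z,0)$ depends on the $(n+1)$-jet of $B$, and it contains the jet coordinate $\p_x^n\p_yB_{11}$ linearly with coefficient $-1$. So the equations $(V^nm)(z,0)=0$, $n\ge0$, are independent. The first six define a submanifold of codimension $6$, and Thom's transversality theorem applies.
\end{proof}

\section{Complete integrals of finite smoothness}

\subsection{A periodic problem}

In this section and the next we consider an equation
\begin{equation}\label{G}
u_{xx}=G(j^1u,u_{xy},u_{yy}),
\end{equation}
where $G(z,s,t)$ is smooth near $(0,0,1)$ and, for a smooth function $\lambda(z,s,t)$,
\begin{equation}\label{par}
G_s=-2\lambda,\qquad G_t=-\lambda^2,\qquad G(0,0,1)=\lambda(0,0,1)=0 .
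\end{equation}
Where $W_{22}\ne0$, equation (\ref{det}) is of this form with
\begin{equation}\label{GB}
G=B_{11}+\frac{(s-B_{12})^2}{t-B_{22}},\qquad\lambda=-\frac{s-B_{12}}{t-B_{22}} .
\end{equation}
The contact dilation $\delta_\eps z=(\eps x,\eps y,\eps^2u,\eps p,\eps q)$ replaces $G$ with $G^\eps=G(\delta_\eps z,s,t)$, and $B$ with $B\circ\delta_\eps$. We look for solutions of the dilated equation on the square $Q=[-1,1]^2$ in the form
\[
u_c=h_c+w,\qquad h_c=c_0+c_1x+c_2y+\tfrac12y^2,\qquad c\in\mathbb B=\{|c|\le1\}.
\]

Regard $Q$ as a part of $\T^2$, represented by $[-\pi,\pi]^2$. Fix three smooth functions:
\begin{itemize}
\item $\chi$, compactly supported in $(-\pi,\pi)^2$, with $0\le\chi\le1$ and $\chi=1$ near $Q$;
\item $\sigma_0\ge0$ on $\T^2$, whose zero set is exactly $Q$; we put $\sigma=\eps\sigma_0$;
\item a periodic function $\mu(x)\ge0$ with mean value $1$, vanishing on $[-1,1]$.
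\end{itemize}
For $0<\eta\le1$, $0\le\tau\le1$ and $c\in\mathbb B$ consider on $\T^2$ the equation
\begin{equation}\label{F}
\begin{gathered}
F(w):=w_{xx}+(\eta+\sigma^2)w_{yy}-\mu w-H=0,\\
H=G\big(\tau\chi\,\delta_\eps j^1(h_c+w),\ w_{xy},\ 1+w_{yy}\big).
\end{gathered}
\end{equation}
For $\eta=0$, $\tau=1$, its restriction to $Q$ is the dilated equation for $h_c+w$.

We regard $H$ as a function of $x,y,c$ and of the jet variables $w,w_x,w_y,w_{xy},w_{yy}$. Its derivatives in $w,w_x,w_y$ are denoted by $H_u,H_p,H_q$. For small values of the jet variables,
\begin{equation}\label{H0}
H=G(0,w_{xy},1+w_{yy})+O(\eps)\quad\text{with all derivatives,}
\end{equation}
and the first term vanishes to second order at $0$ by (\ref{par}). Evaluate $\lambda$ at the same arguments as $G$ in (\ref{F}), and put $X=\p_x+\lambda\p_y$. The linearization of $F$ at $w$ is
\begin{align}
L&=\p_x^2+2\lambda\p_x\p_y+(\lambda^2+\eta+\sigma^2)\p_y^2-H_p\p_x-H_q\p_y-\mu-H_u\label{L1}\\
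&=X^2+(\eta+\sigma^2)\p_y^2+a\,\p_y-H_pX-\mu-H_u,\label{L2}
\end{align}
where
\begin{equation}\label{a}
a=\lambda H_p-H_q-X\lambda .
\end{equation}

Fix an integer $k\ge4$ and put $\ell=2k+8$. In this section $\eps$ is sufficiently small, depending on $k$ and $G$, and the constants do not depend on $\eps,\eta,\tau,c$. We call $w$ \emph{small} if $\|w\|_\ell\le\sqrt\eps$. For small $w$ the functions $\lambda,\sigma,H_u,H_p,H_q$ are $O(\sqrt\eps)$ in $C^{\ell-4}$, and $a$ is $O(\sqrt\eps)$ in $C^{\ell-5}$.

\subsection{A priori estimates}

Put
\[
E(v)=\|v\|^2+\|Xv\|^2+\int(\eta+\sigma^2)v_y^2,\qquad N_r(v)^2=\sum_{|\alpha|=r}E(\p^\alpha v),
\]
where $\p=(\p_1,\p_2)=(\p_x,\p_y)$. If (\ref{L1}) is differentiated, the terms in which exactly one derivative falls on a second order coefficient add up to
\[
K_\alpha v=2\sum_{i=1}^2\alpha_i\Big((\p_i\lambda)\,X\p^{\alpha-e_i}v_y+(\p_i\sigma)\,\sigma\,\p^{\alpha-e_i}v_{yy}\Big).
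\]
These terms have order $|\alpha|+1$, but the extra derivative is always $X$ or $\sigma\p_y$. This is why no derivatives will be lost: for small $w$ and every $r\geq1$,
\begin{equation}\label{K}
\|K_\alpha v\|\le C_r\sqrt\eps\,N_r(v),\qquad|\alpha|=r .
\end{equation}

\begin{lemma}\label{linear}
Let $w$ be smooth and small. For all smooth $v$,
\begin{gather}
E(v)\le-C(Lv,v),\qquad\text{hence}\quad E(v)^{1/2}\le C\|Lv\|,\label{energy}\\
\|v\|_r\le C\|Lv\|_r,\qquad0\le r\le\ell-4 .\label{linr}
\end{gather}
\end{lemma}

\begin{proof}
Integration by parts in (\ref{L2}) gives
\[
-(Lv,v)\ge\|Xv\|^2+\int(\eta+\sigma^2)v_y^2+\int\mu v^2-C\sqrt\eps\,E(v).
\]
Let $\psi(x)$ be a periodic primitive of $1-\mu$. Then
\[
\int(1-\mu)v^2=\int(X\psi)v^2=-\int\psi\,(2vXv+\lambda_yv^2),
\]
whence $\|v\|^2\le C(\|Xv\|^2+\int\mu v^2)$. This proves (\ref{energy}).

For $|\alpha|=r\geq1$, Leibniz' rule applied to (\ref{L1}) gives
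\begin{equation}\label{comm}
\p^\alpha Lv=L\p^\alpha v+K_\alpha v+S_\alpha v ,
\end{equation}
where $S_\alpha$ is a differential operator of order at most $r$. If $r\le\ell-4$, its coefficients are bounded, and those of order $r$ are $O(\sqrt\eps)$. By (\ref{K}) and (\ref{energy}),
\[
N_r(v)\le C\|Lv\|_r+C\sqrt\eps\,N_r(v)+C\|v\|_{r-1},
\]
and (\ref{linr}) follows by induction on $r$.
\end{proof}

\begin{lemma}\label{nonlinear}
Let $w$ be a small smooth solution of (\ref{F}). Then $\|w\|_\ell\le C\eps$. Moreover, for $|\alpha|=r\ge\ell$,
\begin{equation}\label{high}
\|L\p^\alpha w\|\le C'(1+N_r(w)),
\end{equation}
where $C'$ depends only on $r$ and on a bound for $\|w\|_{r-1}$.
\end{lemma}

\begin{proof}
Apply $\p^\alpha$ to (\ref{F}). The derivatives of $w$ of orders $r+2$ and $r+1$ occur only in $L\p^\alpha w$ and $K_\alpha w$. Thus
\[
L\p^\alpha w+K_\alpha w+R_\alpha=0 ,
\]
where $R_\alpha$ contains derivatives of $w$ of order at most $r$. It consists of $-[\p^\alpha,\mu]w$, of terms from $\sigma^2w_{yy}$ with at least two derivatives on $\sigma^2$, and of terms
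\begin{equation}\label{mono}
(\text{a partial derivative of }H)\cdot\p^{\gamma_1}w_{(1)}\cdots\p^{\gamma_d}w_{(d)},\qquad\textstyle\sum|\gamma_i|\le r .
\end{equation}
Here the $w_{(i)}$ are jet variables, and $H$ is differentiated exactly $d$ times in jet variables. All factors in (\ref{mono}) but one have order at most $r/2+2\le r-3$, so their maxima are bounded by $C\|w\|_{r-1}$. Therefore $\|R_\alpha\|\le C'(1+\|w\|_r)$. With (\ref{K}) this gives (\ref{high}).

Now let $r=\ell$. A term (\ref{mono}) with $d\ge2$ is $O(\eps)$ in $L^2$, because $w$ is small. The same is true for $d\le1$: by (\ref{H0}) the coefficient is $O(\eps)$ if $d=0$, and $O(\sqrt\eps)$ if $d=1$. Hence $\|R_\alpha\|\le C(\eps+\|w\|_{\ell-1})$, and (\ref{K}), (\ref{energy}) give
\[
\|w\|_\ell\le C(\eps+\|w\|_{\ell-1}).
\]
Next, $(\p_x^2+\eta\p_y^2-\mu)w=H-\sigma^2w_{yy}=O(\eps)$. The proof of (\ref{energy}) applies to this operator, so $\|w\|\le C\eps$. Interpolating $\|w\|_{\ell-1}$ between $\|w\|$ and $\|w\|_\ell$, we obtain $\|w\|_\ell\le C\eps$.
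\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
There are numbers $\eta_j\to0$ and functions $w_j\in C^\infty(\T^2\times\mathbb B)$ such that:
\begin{enumerate}
\item[(i)] for each $c$, $w_j(\cdot\,;c)$ is a small solution of (\ref{F}) with $\eta=\eta_j$, $\tau=1$;
\item[(ii)] $w_j$ converges in $C^k(\T^2\times\mathbb B)$ to a function $w$ with $\|w\|_{C^k}\le C\eps$.
\end{enumerate}
The functions $u_c=h_c+w(\cdot\,;c)$ solve the dilated equation on $Q$. For some $c_*=O(\eps)$, the map $(x,y,c)\mapsto j^1u_c(x,y)$ sends $(0,0,c_*)$ to the origin and is a local diffeomorphism there.
\end{proposition}

\begin{proof}
Fix $\eta>0$. Let $\Sigma$ be the set of $(\tau,c,w)\in[0,1]\times\mathbb B\times H^\ell$ with $F(w)=0$ and $\|w\|_\ell<\sqrt\eps$. The matrix of second order coefficients of $L$ has determinant $\eta+\sigma^2\ge\eta$. So the equation is elliptic, and by the Schauder estimates all these $w$ are smooth, with bounds depending on $\eta$. By Lemma \ref{nonlinear} they satisfy $\|w\|_\ell\le C\eps<\sqrt\eps$. Hence $\Sigma$ is compact.

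The operator $L:H^r\to H^{r-2}$ is elliptic of index zero, and injective by (\ref{energy}). So it is invertible. By the implicit function theorem, $\Sigma\to[0,1]\times\mathbb B$ is a local homeomorphism. It is therefore a covering, since $\Sigma$ is compact and contains the points $(0,c,0)$. The base is simply connected, so there is a continuous section. By the implicit function theorem in each $H^r$, $r\ge\ell$, the section is smooth. Let $w^\eta(x,y;c)$ be its restriction to $\tau=1$.

Differentiating (\ref{F}) in $c$ we get, for $\gamma\ne0$,
\begin{equation}\label{cder}
L\,\p_c^\gamma w^\eta=\p_c^\gamma H+P_\gamma .
\end{equation}
Here $\p^\gamma_cH$ is taken at fixed jet variables, so it is $O(\eps)$ in $C^{\ell-4}$. Each term of $P_\gamma$ is a derivative of $H$ times a nonempty product of functions $\p^\alpha\p_c^{\gamma'}w^\eta$ with $|\alpha|\le2$ and $0<|\gamma'|<|\gamma|$. Since $H^r$ is an algebra for $r\ge2$, (\ref{linr}) and induction give
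\[
\|\p_c^\gamma w^\eta\|_{\ell-4-2|\gamma|}\le C\eps,\qquad|\gamma|\le k+1 .
\]
As $\ell=2k+8$, it follows that $\|w^\eta\|_{C^{k+1}(\T^2\times\mathbb B)}\le C\eps$. The Arzel\`a--Ascoli theorem yields (i) and (ii), and $w$ solves (\ref{F}) with $\eta=0$, $\tau=1$.

Finally, the map $c\mapsto(u_c,\p_xu_c,\p_yu_c)(0,0)$ differs from the identity by $O(\eps)$ in $C^1(\mathbb B)$. So its differential is invertible, and it has a zero $c_*=O(\eps)$ by the contraction principle.
\end{proof}

\begin{theorem}\label{finite}
Let $\cE$ be a smooth parabolic Monge--Amp\`ere equation, $\theta$ any point and $k$ any positive integer. Near $\theta$ there is a contact chart of class $C^k$ in which $\cE$ has the form (\ref{NF}) with $b,g\in C^k$.
\end{theorem}

\begin{proof}
Take a chart adapted to $\theta$, and apply Proposition \ref{exist} to (\ref{GB}) with $k+3$ in place of $k$. The dilated chart is again adapted, and in it $W_{22}=1+O(\eps)$ on the solutions $u_c$. So Lemma \ref{CI} applies.
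\end{proof}

\section{Smooth normal form at points of finite type}

We keep the notation of Proposition \ref{exist} and fix $\eps$; constants may now depend on it. Let $L_j,X_j,a_j$ correspond to $w_j$ (the frame (\ref{X12}) is not used until Theorem \ref{smooth}). Let $X$ and $a$ correspond to the limit $w$. Thus $a\in C^{k-3}$, and $a_j\to a$, $X_j\to X$ in $C^1(\T^2\times\mathbb B)$. Consider the condition
\begin{equation}\label{FT}
\text{for some }n\le k-3,\quad a,\,Xa,\dots,X^na\ \text{ have no common zero in }Q\times\mathbb B .
\end{equation}

\begin{lemma}\label{compact}
Assume (\ref{FT}). For every $\kappa>0$ there are $j_0$ and $C_\kappa$ such that
\[
\|v\|\le\kappa\|L_jv\|+C_\kappa\|v\|_{-1}
\]
for all $j\ge j_0$, $c\in\mathbb B$ and $v\in C^\infty(\T^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that, uniformly in $j$ and $c$,
\begin{equation}\label{half}
\|\sigma v\|_1+\|a_jv\|_{1/2}\le C\|L_jv\| .
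\end{equation}
In this step we omit the index $j$. Both $X(\sigma v)$ and $\p_y(\sigma v)$ are bounded in $L^2$ by $CE(v)^{1/2}$, so (\ref{energy}) takes care of the first term.

Let $T$ be the Hilbert transform in $y$, that is, the multiplier $i\,\mathrm{sgn}\,\nu$, where $\nu$ is the frequency dual to $y$. For a function $\phi$, the operator $[T,\phi]\p_y$ has matrix entries of modulus
\[
|\mathrm{sgn}\,\nu-\mathrm{sgn}\,\nu'|\,|\nu'|\,|\hat\phi(\nu-\nu')|\le2|\nu-\nu'|\,|\hat\phi(\nu-\nu')| .
\]
So its norm on $L^2$ is at most $C\|\phi\|_{C^2}$. Put $f=av$. Taking $\phi=\lambda$ and $\phi=\sigma$ we get $E(Tf)\le CE(f)\le CE(v)$. By (\ref{L2}),
\[
f_y=a_yv+Lv-X^2v-(\eta+\sigma^2)v_{yy}+H_pXv+(\mu+H_u)v .
\]
Multiply by $Tf$ and integrate the two second order terms by parts once. This gives
\[
(f_y,Tf)\le C\big(\|Lv\|+E(v)^{1/2}\big)E(Tf)^{1/2}\le C\|Lv\|^2 .
\]
The left side is a positive constant times $\sum|\nu||\hat f|^2$. Hence the norm of $f$ in $L^2_xH^{1/2}_y$ is at most $C\|Lv\|$. So is the norm of $f_x=Xf-\lambda f_y$ in $L^2_xH_y^{-1/2}$. If $\nu_1$ is the frequency dual to $x$, then $2|\nu_1|\le(1+|\nu|)+\nu_1^2/(1+|\nu|)$. This proves (\ref{half}).

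\emph{Step 2.} Let $y=Y_j(x,t)$, $|x|\le\pi$, be the trajectory of $X_j$ with $Y_j(0,t)=t$. Then $\frac12\le\p_tY_j\le2$. We claim that for each $\kappa'>0$ there are $\rho>0$ and $j_0$ such that, for $j\ge j_0$ and all $c,t$,
\begin{equation}\label{meas}
\mathrm{meas}\,\{x:\ (|a_j|+\sigma)(x,Y_j(x,t))<\rho\}\le\kappa' .
\end{equation}
Otherwise (\ref{meas}) fails along a sequence with $\rho\to0$, $j\to\infty$, and convergent $c,t$. The functions of $x$ in (\ref{meas}) then converge uniformly to the restriction of $|a|+\sigma$ to a trajectory of $X$. All zeros of this restriction lie in $Q$, so by (\ref{FT}) they are isolated, hence finite in number. Therefore the measures in (\ref{meas}) tend to zero, a contradiction.

\emph{Step 3.} Let $Z=\{|a_j|+\sigma<\rho\}$. By (\ref{meas}), the one-dimensional Sobolev inequality on trajectories and (\ref{energy}),
\[
\int_Zv^2\le2\kappa'\int\max_x|v(x,Y_j(x,t))|^2dt\le C\kappa'E(v)\le C\kappa'\|L_jv\|^2 .
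\]
Outside $Z$ we have $\rho|v|\le|a_jv|+|\sigma v|$. For any $\kappa''>0$, interpolation and (\ref{half}) give
\[
\|a_jv\|+\|\sigma v\|\le\kappa''\|L_jv\|+C(\kappa'')\|v\|_{-1}.
\]
It remains to choose first $\kappa'$, which fixes $\rho$, and then $\kappa''$.
\end{proof}

\begin{proposition}\label{regular}
If (\ref{FT}) holds, then $w\in C^\infty(\T^2\times\mathbb B)$.
\end{proposition}

\begin{proof}
Let $r\ge1$, and suppose that a smooth function $v$ satisfies
\begin{equation}\label{hyp}
\|L_j\p^\alpha v\|\le A\,N_r(v)+A'\qquad\text{for all }|\alpha|=r .
\end{equation}
By (\ref{energy}) and Lemma \ref{compact} applied to $\p^\alpha v$,
\[
N_r(v)^2\le C\big(AN_r(v)+A'\big)\Big(\kappa\big(AN_r(v)+A'\big)+C_\kappa\|v\|_{r-1}\Big).
\]
Choose $\kappa$ small in terms of $A$ and $r$. Then, for $j$ large in terms of $A$ and $r$,
\begin{equation}\label{gain}
N_r(v)\le C(A,r)\,(A'+\|v\|_{r-1}).
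\end{equation}

Take first $v=w_j(\cdot\,;c)$ and $r>\ell$. If $\|w_j\|_{r-1}$ is bounded uniformly in $j$ and $c$, then (\ref{high}) gives (\ref{hyp}) with uniform $A,A'$. So $\|w_j\|_r$ is uniformly bounded as well; the finitely many excluded $j$ do not matter. By induction the $w_j(\cdot\,;c)$ are bounded in every $H^r$.

Consequently the coefficients of $L_j$ are bounded in every $C^r$. For any smooth $v$, (\ref{comm}) now gives (\ref{hyp}) with $A=C_r$ and $A'=\|L_jv\|_r+C_r\|v\|_{r-1}$. By (\ref{gain}) and induction, $\|v\|_r\le C_r\|L_jv\|_r$ for every $r$ and all $j\ge j(r)$. Applying this to (\ref{cder}), we find by induction on $|\gamma|$ that each $\p_c^\gamma w_j$ is bounded in every $H^r$, uniformly in $j$ and $c$. Hence the limit is smooth.
\end{proof}

\begin{theorem}\label{smooth}
Let $\cE$ be a smooth parabolic Monge--Amp\`ere equation and $\theta$ a point of finite type, for instance a point where $\cD$ is nonintegrable. Then $\cE$ has a smooth complete integral near $\theta$, and there is a smooth contact chart around $\theta$ in which $\cE$ has the form (\ref{NF}).
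\end{theorem}

\begin{proof}
Choose an adapted chart in which the line $\langle\p_x\rangle$ is of finite type. By Lemma \ref{criterion}, $V^nm\neq0$ near $(z,\lambda)=(0,0)$ for some $n$. Apply Proposition \ref{exist} to (\ref{GB}) with $k=n+4$. In the dilated chart, $V^nm$ is replaced with $\eps^{n+1}(V^nm)(\delta_\eps z,\lambda)$. On the solutions $u_c$ over $Q$ we have $\delta_\eps z=O(\eps)$ and $\lambda=O(\eps)$. So, if $\eps$ is small, this function vanishes nowhere on them. From now on $B,m,\varphi,V$ refer to the dilated chart, and $m_i=V^im$.

Fix $c$. Let $S$ be the graph of $j^1u_c$ over $Q$, and regard $\lambda=-W_{12}/W_{22}$ as a function of $x,y$. Since $\det W=0$, the vector $(1,\lambda)$ lies in the kernel of $W$. Hence the field $\xi=X_1+\lambda X_2$, formed with the frame (\ref{X12}), is tangent to $S$ and projects to $X$. As $U$ vanishes on $S$, so do $\xi(U)$ and $\xi^2(U)$. Evaluate the formula of Lemma \ref{second} on the tangent vector of $S$ lying over $\p_y$:
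\[
-m+(X\lambda-\varphi)\,W_{22}=0 .
\]
Differentiation of (\ref{GB}) gives $H_p=\beta_p$ and $H_q=\beta_q$ on $Q$. So (\ref{a}) becomes
\begin{equation}\label{key}
a=\varphi-X\lambda=-\frac m{W_{22}} .
\end{equation}
It follows that on $S$
\[
X\big(m_i(j^1u_c,\lambda)\big)=m_{i+1}+\frac{\p_\lambda m_i}{W_{22}}\,m .
\]
By induction, for $i\le n$ the function $X^ia$ equals $-m_i/W_{22}$ plus a linear combination of $m_0,\dots,m_{i-1}$. A common zero of $a,\dots,X^na$ would therefore be a zero of $m_n$, and there is none. So (\ref{FT}) holds. By Proposition \ref{regular} the family $u_c$ is smooth, and Lemma \ref{CI} with $k=\infty$ completes the proof.
\end{proof}

\begin{corollary}
Every smooth PMA which is generic in the sense of \cite{CV} is, near each of its points, smoothly contact equivalent to an equation (\ref{NF}). The same holds for the residual set of equations in Corollary \ref{generic}.
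\end{corollary}

\section{Parabolic Monge--Amp\`ere equations without smooth solutions}

The counterexample is built in three steps. We start with a linear equation whose coefficient $a$ vanishes on a segment of a characteristic, and which has no smooth solution below a given bound. Infinitely many such equations are then placed along the sides of a square, so that no solution of the resulting PMA exists over this square. Finally, a sequence of squares is used in two different charts.

\begin{lemma}\label{block}
Let $R$ be an open coordinate rectangle in the plane, $k,n\in\mathbb N$ and $\eps>0$. There are $a,f\in C_c^\infty(R)$, with $C^k$ norms less than $\eps$, such that
\begin{equation}\label{lin}
v_{xx}+a\,v_y=f
\end{equation}
has no solution $v\in C^\infty(R)$ with $|v|\le n$.
\end{lemma}

\begin{proof}
Affine changes of $x$ and of $y$ multiply $a$ and $f$ by constants. So we may assume $R=(-5,5)\times(-2,2)$. Let $\Omega=[-4,4]\times[0,1]$, and let $\Gamma$ be the union of its top and its two vertical sides. Take a smooth $A(x)\ge0$ with $A=0$ for $|x|\le1$ and $A=1$ for $|x|\ge2$. Take $a_0\in C_c^\infty(R)$ equal to $y+A(x)$ near $\Omega$, and put $a=\delta a_0$. Choose $\delta>0$ and then an integer $\nu$ so that
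\[
\|a\|_{C^k}<\eps,\qquad(k+3)\delta\le\tfrac1{16},\qquad\nu\delta>\pi^2/4 .
\]
In particular, $\nu>k+3$.

Choose $\Phi\in C_c^\infty(\R)$ with $\Phi^{(\nu)}\le0$ on $[0,\infty)$ and $\Phi^{(\nu)}=-1$ on $[0,1]$. It is obtained by integrating a bump function $\nu$ times from $+\infty$ and cutting off on the negative half-line. Choose $\phi\in C_c^\infty(-3,3)$ with $\phi\ge0$ and $\phi=1$ on $[-2,2]$. Put
\[
f=\rho^{k+1}\phi(x)\,\Phi(y/\rho).
\]
Then $\|f\|_{C^k}=O(\rho)$. We show that this $f$ works for small $\rho>0$. The constants $C_1,C_2$ below do not depend on $\rho$.

Suppose that $v$ is a smooth solution with $|v|\le n$, and put $g=\p_y^\nu v$. In $\Omega$,
\begin{equation}\label{Pg}
Pg:=g_{xx}+a\,g_y+\nu\delta g=\p_y^\nu f\le0,
\end{equation}
and $Pg=-\rho^{k+1-\nu}$ for $|x|\le2$, $0\le y\le\rho$. In a fixed neighborhood of $\Gamma$ we have $a>0$ and $f=0$. So the interior estimates for uniformly parabolic equations give $|g|\le C_1\cos1$ on $\Gamma$.

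We use the following maximum principle. Let $0<y_1\le1$, and let $Ph\le0$ on $[-4,4]\times(0,y_1]$. If $h\ge0$ on the top and on the vertical sides, then $h\ge0$ everywhere. Indeed, for $y\ge y_0>0$ we have $a\ge\delta y_0$, and this is the usual parabolic maximum principle with time $-y$.

Put $h_1=y^{k+3-\nu}\cos(x/4)$. Since $a/y\ge\delta$ and $k+3-\nu<0$,
\[
Ph_1=\Big(-\tfrac1{16}+(k+3-\nu)\frac ay+\nu\delta\Big)h_1\le\big(-\tfrac1{16}+(k+3)\delta\big)h_1\le0 .
\]
Also $h_1\ge\cos1$ on $\Gamma\cap\{y>0\}$. Hence $g\ge-C_1h_1$. With $\Lambda=C_1\rho^{k+3-\nu}$ we conclude that $g\ge-\Lambda$ on the top and on the vertical sides of $\Omega_\rho=[-4,4]\times[0,\rho]$.

Next put
\[
h_2=1+(1-y/\rho)(3A(x)-2).
\]
On the top and on the vertical sides of $\Omega_\rho$ we have $h_2\ge1$. For $|x|\ge2$ we have $h_2=2-y/\rho$ and $a\ge\delta$, so $Ph_2\le-\delta/\rho+2\nu\delta\le0$ if $\rho$ is small. For $|x|\le2$ we have $Ph_2\le C_2/\rho$, so
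\[
P(g+\Lambda h_2)\le-\rho^{k+1-\nu}+C_1C_2\,\rho^{k+2-\nu}\le0
\]
if $\rho$ is small. Therefore $g+\Lambda h_2\ge0$ in $\Omega_\rho$, including $y=0$ by continuity.

On the segment $|x|\le1$, $y=0$ we have $h_2=-1$ and $a=0$. Thus the function $g_0(x)=g(x,0)$ satisfies $g_0\ge\Lambda>0$ and, by (\ref{Pg}), $g_0''+\nu\delta g_0\le0$ on $[-1,1]$. Multiplying by $\cos(\pi x/2)$ and integrating, we get
\[
\frac\pi2\big(g_0(1)+g_0(-1)\big)+\Big(\nu\delta-\frac{\pi^2}4\Big)\int_{-1}^1g_0\cos\frac{\pi x}2\,dx\le0 .
\]
Both terms are positive, a contradiction.
\end{proof}

\begin{lemma}\label{square}
For all $k\in\mathbb N$ and $\eps>0$ there is a smooth symmetric matrix $B(x,y,p,q)$ on $\R^4$, supported in $[-\frac32,\frac32]^2\times\R^2$, with $\|B\|_{C^k}<\eps$, such that (\ref{det}) has no smooth solution on $(-2,2)^2$ with $|\nabla u|<1$.
\end{lemma}

\begin{proof}
In the $(x,q)$-plane choose open rectangles $R_n\subset(1,\frac32)\times(-1,1)$, $n\ge2$, with pairwise disjoint closures, so that every neighborhood of every point of $\{1\}\times[-1,1]$ contains infinitely many of them. Choose $\psi_n\in C_c^\infty(-1,1)$ equal to $1$ for $|y|\le1-1/n$. Lemma \ref{block}, with $q$ as the second variable, provides $a_n,f_n\in C_c^\infty(R_n)$ such that
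\begin{equation}\label{Rn}
v_{xx}+a_nv_q=f_n
\end{equation}
has no smooth solution on $R_n$ with $|v|\le n$. We take them so small that
\[
\zeta(x,y,q)=\sum_n\psi_n(y)\big(f_n(x,q)+y\,a_n(x,q)\big)
\]
converges in $C^\infty$ and has $C^k$ norm as small as we please. Note that $\zeta=0$ if $x\le1$ or $|y|\ge1$. Take a nonzero $h\in C_c^\infty((-1,1)^2)$, small in $C^{k+1}$, and put
\[
B=\begin{pmatrix}2h_x+\zeta(|x|,y,q)&h_y\\h_y&\zeta(|y|,x,p)\end{pmatrix}.
\]

Suppose that $u$ is a smooth solution with $|\nabla u|<1$. We claim that $u_{yy}(1,y_0)=0$ for $|y_0|<1$. If not, the map $(x,y)\mapsto(x,q)$, $q=u_y$, is a diffeomorphism of a small neighborhood of $(1,y_0)$ onto a neighborhood $O$ of a point $(1,q_0)$ with $|q_0|<1$. The partial Legendre transform $v(x,q)=u-qy$ is smooth and bounded on $O$, and
\[
v_q=-y,\qquad v_{xx}=u_{xx}-u_{xy}^2/u_{yy}.
\]
Near $(1,y_0)$ the only nonzero entry of $B$ is $B_{11}=\zeta(x,y,q)$. So (\ref{det}) reads $v_{xx}=\zeta(x,-v_q,q)$. There are arbitrarily large $n$ with $R_n\subset O$. For such $n$ we have $\psi_n(-v_q)=1$ and $|v|\le n$ on $R_n$, and $v$ solves (\ref{Rn}) there. This contradiction proves the claim.

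By the symmetry of the construction, $u_{yy}=0$ on both vertical sides of $Q=[-1,1]^2$, and $u_{xx}=0$ on both horizontal sides. On $\p Q$ we have $B=0$ and $\det D^2u=0$, so $u_{xy}=0$ there as well. Hence the restriction of $du_y$ to $\p Q$ is zero, and
\[
\int_Q\det D^2u\,dx\,dy=\int_{\p Q}u_x\,du_y=0 .
\]
Inside $Q$, equation (\ref{det}) is
\[
\det D^2u=2(h_xu_{yy}-h_yu_{xy})+h_y^2 .
\]
The first term on the right has integral zero, because $h$ has compact support. So $\int_Qh_y^2=0$, and $h=0$, contrary to its choice.
\end{proof}

Write $\bx=(x,y)$ and $\bp=(p,q)$. Let $\cD_0$ be the distribution with $B=0$. It is integrable and corresponds to the equation $\det D^2u=0$.

\begin{theorem}\label{counter}
There is a smooth symmetric matrix $B(\bx,\bp)$, flat at the origin, such that no smooth solution of the corresponding parabolic Monge--Amp\`ere equation on $\R^5$ passes through the origin. This includes Legendrian surfaces which are not graphs. In particular, near the origin this equation is not smoothly contact equivalent to any quasilinear equation.
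\end{theorem}

\begin{proof}
Choose $r_n>0$ with $r_1\le\frac16$ and $12\sqrt{r_{n+1}}<r_n$. Let $Q_n$ be the open square with center $\bx_n=(3r_n,0)$ and side $4r_n$. Let $\chi_0(\bp)$ be a cutoff function equal to $1$ for $|\bp|\le1$ and to $0$ for $|\bp|\ge2$. Put
\[
B_n(\bx,\bp)=r_n^{-1}\chi_0(\bp/\sqrt{r_n})\,B'_n\big((\bx-\bx_n)/r_n,\ \bp\big),
\]
where $B_n'$ is given by Lemma \ref{square}. The substitution $u=r_nu'((\bx-\bx_n)/r_n)$ shows that
\begin{itemize}
\item[$(*)$] equation (\ref{det}) with the matrix $B_n$ has no smooth solution on $Q_n$ with $|\nabla u|\le\sqrt{r_n}$.
\end{itemize}
The set $Q_n\times\{|\bp|\le2\sqrt{r_n}\}$ contains the support of $B_n$, and it lies in the shell $r_n\le|(\bx,\bp)|\le3\sqrt{r_n}$. The $C^n$ norm of $B_n$ can be made as small as we like.

The transformation
\[
\Theta(\bx,u,\bp)=(\bx+\bp,\ u+\tfrac12|\bp|^2,\ \bp)
\]
preserves $U$ and $\cD_0$, and it changes $|(\bx,\bp)|$ by a factor between $\frac12$ and $2$. It maps the distribution with a small matrix $B_n$ to the distribution with the matrix $\big(B_n(I+B_n)^{-1}\big)\circ\Theta^{-1}$. Let $\tilde B_n$ be this matrix for odd $n$, and let $\tilde B_n=B_n$ for even $n$. We arrange that $\|\tilde B_n\|_{C^n}\le2^{-n}$. The matrices $\tilde B_n$ are supported in the pairwise disjoint shells $r_n/2\le|(\bx,\bp)|\le6\sqrt{r_n}$. Hence
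\[
B=\sum_n\tilde B_n
\]
is smooth, flat at the origin, and equal to $\tilde B_n$ on the $n$-th shell.

Let $S$ be a smooth solution through the origin. The Lagrangian plane $T_0S$ meets $\cD(0)=\{d\bp=0\}$, so it contains a vector $(e,0)$ with $e\ne0$. If $T_0S$ does not project isomorphically to the $\bx$-plane, it also contains a vector $(0,e')$ with $e'\neq0$, and then $e\cdot e'=0$. The differential of $\Theta^{-1}$ sends these vectors to $(e,0)$ and $(-e',e')$, whose $\bx$-components are independent. Thus near the origin either $S$ or $\Theta^{-1}(S)$ is the graph of $j^1u$ for a smooth function $u$ with $\nabla u(0)=0$.

For large $n$ we have $|\nabla u|\le Cr_n\le\sqrt{r_n}$ on $Q_n$. Take $n$ even in the first case and odd in the second. The part of $S$ corresponding to $Q_n$ lies in the $n$-th shell. So $u$ solves (\ref{det}) with the matrix $B_n$ on $Q_n$, which contradicts $(*)$.

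The last assertion follows because a smooth solution passes through every reducible point.
\end{proof}

\begin{theorem}\label{exceptional}
The exceptional set of any smooth parabolic Monge--Amp\`ere equation is closed and nowhere dense. Conversely, every closed nowhere dense subset of $\R^5$ is contained in the exceptional set of some smooth parabolic Monge--Amp\`ere equation.
\end{theorem}

\begin{proof}
Points where $\cD$ is nonintegrable are reducible by Theorem \ref{smooth}. Near an interior point of the complementary set, $\cD$ is a Legendrian foliation, so the equation is equivalent to $u_{xx}=0$ (see \cite[Theorem 1.2]{AMP}). These two kinds of points form a dense open set.

Let $K\subset\R^5$ be closed, nowhere dense and nonempty. Choose inductively pairwise disjoint closed balls in $\R^5\setminus K$ whose centers $\theta_j$ accumulate at every point of $K$. The transformations
\[
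(\bx,u,\bp)\mapsto(\bx+\bx_0,\ u+u_0+\bp_0\cdot\bx,\ \bp+\bp_0)
\]
preserve $U$, act transitively on $\R^5$, and act on the matrices $B$ by composition. Multiply a tail $\sum_{n\ge n_j}\tilde B_n$ of the above series by a cutoff function of $u$ equal to $1$ near $0$, and move the origin to $\theta_j$. With a narrow cutoff and then a large $n_j$, the result is supported in the $j$-th ball and has $C^j$ norm at most $2^{-j}$. The sum of these matrices is smooth. Near $\theta_j$ it defines a copy of the germ of Theorem \ref{counter}, so all $\theta_j$ are exceptional. The exceptional set is closed, hence it contains $K$.
\end{proof}

\section{Examples}

The first example shows that Theorem \ref{smooth} applies at points where the curvature of $\cD$ vanishes to a high order. The second shows that finite type is a stronger condition than finite order of vanishing of the curvature.

\begin{example}
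Let $n\ge1$, and let $B_{11}=-x^ny$, $B_{12}=B_{22}=0$. The equation is
\[
(u_{xx}+x^ny)\,u_{yy}-u_{xy}^2=0 .
\]
Here $m=x^n$, $\varphi=0$ and $V^nm=n!$. So all points are of finite type, although $\cD$ fails to be nonintegrable on $\{x=0\}$. The value of $V^nm$ at a point depends only on the $(n+1)$-jet of $B$. Hence the origin remains reducible after adding to $B$ any smooth matrix which is $O(|z|^{n+2})$.
\end{example}

\begin{example}
For the equation
\[
(u_{xx}-y^2)(u_{yy}-x^2)-(u_{xy}+xy)^2=0
\]
we have $(M_1,M_2)=(-3y,3x)$, $m=3(\lambda x-y)$, $\varphi=0$ and $Vm=0$. By Lemma \ref{criterion} and the symmetry $x\leftrightarrow y$, no point of $\{x=y=0\}$ is of finite type, although the curvature vanishes there only to first order. The equation is analytic, so these points are reducible by \cite{BG}. Thus finite type is sufficient for reducibility, but not necessary.
\end{example}

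\section{Concluding remarks}

Theorem \ref{smooth} and the known normal forms of the nongeneric classes provide a smooth quasilinear model for each of the four classes of \cite{CV}. In particular, in the local equivalence problem for smooth generic PMAs one may assume that the equation has the form (\ref{NF}), and so work with two functions of five variables.

Propositions \ref{exist} and \ref{regular} use only (\ref{par}), so they also apply to parabolic equations which are not of Monge--Amp\`ere type. Indeed, any smooth parabolic equation in the plane with nonzero symbol takes the form (\ref{G}), (\ref{par}) near a given $2$-jet, after a linear change of $x,y$ and the addition of a quadratic polynomial to $u$. From (\ref{par}) we get $\lambda_t=\lambda\lambda_s$, and the $y$-derivative of (\ref{G}) expresses $X(u_{xy})+\lambda X(u_{yy})$ through the $2$-jet of $u$. Hence the coefficient $a$ is a function on the equation itself. It follows that every such equation has complete integrals of any finite smoothness, and smooth ones near the $2$-jets where $a\ne0$.

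One question is left open. The equation of Theorem \ref{counter} has at the origin the infinite jet of an integrable PMA, so reducibility at a point cannot in general be decided from the jet at that point. By Theorem \ref{smooth} it can be decided for jets of finite type. We do not know whether every other jet, for instance that of Example 2, is the jet of some smooth PMA at an exceptional point.

\end{document}
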